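\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\step}[1]{\medskip\emph{Step }#1.\ \:}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\title[The sharp form of Heilbronn's conjecture]
  {The sharp form of Heilbronn's conjecture\\ on Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 16pt

\begin{abstract}
For a finite commutative ring $R$ let $\gamma(k,R)$ be the least $s$ such
that every element of $R$ is a sum of $s$ $k$th powers. Heilbronn
conjectured, and Cipra, Cochrane, and Pinner proved, that
$\gamma(k,\F_p)=O(\sqrt k)$ unless $(p-1)/2$ divides $k$. Cochrane and Pinner
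showed that the implied constant can be taken to be $83$.

We find the best constant, for prime fields, for arbitrary finite fields, and
modulo odd prime powers. Outside of the standard degenerate cases we have
  $$ \gamma(k,R) \le \begin{cases}
         \sqrt{4k+1}-1 \quad&\text{if $R$ is a finite field}, \\
         \sqrt{5k}     \quad&\text{if $R=\Z/p^n\Z$}.
     \end{cases} $$
The first estimate is an equality for infinitely many fields, and its leading
coefficient $2$ cannot be lowered even for prime fields. The coefficient
$\sqrt5$ in the second estimate cannot be lowered either.

Both estimates follow from a sharp lower bound for the growth of the sumsets
of a set which is invariant under a fixed-point-free group of automorphisms.
\end{abstract}

\maketitle

\section{Background: Waring's problem modulo a prime}

Let $k$ be a positive integer and $R$ a finite commutative ring, additively
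generated by its $k$th powers. The \emph{Waring number} $\gamma(k,R)$ is the
least $s$ such that every element of $R$ has the form $x_1^k+\dots+x_s^k$
with $x_1,\dots,x_s\in R$.

The classical case is $R=\F_p$, where the non-zero $k$th powers form a group
of order $t=(p-1)/\gcd(k,p-1)$. The Cauchy-Davenport theorem gives
$\gamma(k,\F_p)\le(p-1)/t\le k$, and the first inequality is an equality if
$t\le2$. Heilbronn \cite{H64} conjectured that in all other cases
\begin{equation}\label{e:heil}
  \gamma(k,\F_p)\le C\sqrt k
\end{equation}
with an absolute constant $C$. For $t\ge3$, Chowla, Mann, and Straus
\cite{CMS59} had obtained the bound $\lfloor k/2\rfloor+1$, and Dodson and
Tiet\"av\"ainen \cite{DT76} later came within a factor of order $(\log k)^2$
of \eqref{e:heil}. The conjecture was proved by Cipra, Cochrane, and Pinner
\cite{CCP07}, who also evaluated $\gamma(k,\F_p)$ for $t\in\{3,4,6\}$. Their
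formulas show that $C$ must be at least $2$. Using sum-product estimates,
Cochrane and Pinner \cite{CP08} showed that $C=83$ is admissible.

For non-prime finite fields Cipra \cite{C09} proved the bound $16\sqrt{k+1}$
in degree two and $10\sqrt{k+1}$ in higher degrees. Alnaser and Cochrane
\cite{AC08} extended \eqref{e:heil} to the rings $\Z/p^n\Z$. These are the
best bounds of this shape, valid for all $k$, that we know of.

\section{Preliminaries: examples and statement of results}\label{s:prelim}

How small can $C$ be? We begin with three examples which limit what one can
hope for.

\begin{example}\label{x:square}
Let $p\equiv3\pmod4$ be a prime, so that $\F_{p^2}=\Z[i]/(p)$, and let
$k:=(p^2-1)/4$. The non-zero $k$th powers are $\pm1$ and $\pm i$. If
$|x|,|y|\le(p-1)/2$, then the element $x+yi$ requires exactly $|x|+|y|$ of
them. Hence
  $$ \gamma(k,\F_{p^2})=p-1=\sqrt{4k+1}-1. $$
For $1\le j\le p-1$, the number of elements requiring exactly $j$ summands is
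$4\min\{j,p-j\}$.
\end{example}

\begin{example}\label{x:gauss}
Let $a>b>0$ be coprime integers of opposite parity and let $m:=a^2+b^2$, so
that $\Z/m\Z\cong\Z[i]/(a+bi)$. Write $\|x+yi\|:=|x|+|y|$ and
$w:=(a+bi)(1+i)/2$. The points of $w+(a+bi)\Z[i]$ are the numbers
$(a+bi)(u+vi)/2$ with $u$ and $v$ odd. Four of them satisfy $\|\cdot\|=a$,
and the others have modulus at least $\sqrt{10m}/2>a$. Therefore the residue
class of the Gaussian integer $w-(1+i)/2$ is not a sum of fewer than $a-1$
elements of $\{\pm1,\pm i\}$.

The non-zero $k$th powers modulo $m$ are exactly $\pm1$ and $\pm i$ in each
of the following two cases:
\begin{itemize}
\item[(a)] $m$ is a prime and $k=(m-1)/4$;
\item[(b)] $m=5^n$ and $k=m/5$.
\end{itemize}
In both cases $b/a$ can be made arbitrarily small. In (a) this follows from
Hecke's theorem on the arguments of Gaussian primes \cite{H20}, and in (b)
from the irrationality of $\arg(2+i)/\pi$. Thus the supremum of
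$\gamma(k,\Z/m\Z)/\sqrt k$ is at least $2$ in case (a), and at least $\sqrt5$
in case (b).
\end{example}

\begin{example}\label{x:31}
The non-zero sixth powers modulo $31$ are $1,2,4,8$, and $16$. Two equal
summands can be merged into one, so that a shortest representation has
distinct summands. The residue $15$ therefore requires four summands, and
$\gamma(6,\F_{31})=4=\sqrt{4\cdot6+1}-1$.
\end{example}

Our main result is that nothing worse can happen.

\begin{maintheorem}
Let $k$ be a positive integer.
\begin{itemize}
\item[(i)] If a finite field $\F$ is additively generated by its $k$th powers
  and contains at least three non-zero $k$th powers, then
    $$ \gamma(k,\F)\le\sqrt{4k+1}-1. $$
\item[(ii)] If $p$ is an odd prime and $(p-1)/2$ does not divide $k$, then
  for every $n\ge1$ we have
    $$ \gamma(k,\Z/p^n\Z)\le\sqrt{5k}. $$
\end{itemize}
\end{maintheorem}

For a prime field the first assumption of (i) is automatic. For any other
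field it implies the second one, so that (i) holds whenever the Waring number
exists. Examples \ref{x:square} and \ref{x:31} give equality in (i). Example
\ref{x:gauss} shows that the least admissible constant in \eqref{e:heil} is
$C=2$, and that the coefficient $\sqrt5$ in (ii) is optimal.

For prime fields and $k$ beyond some threshold, the inequality
$\gamma(k,\F_p)\le2\sqrt k$ can already be extracted from \cite{CCP07}: the
cases $t\in\{3,4,6\}$ are evaluated there, and the bound $O(k^{1/4})$ is
proved for all other $t\ge3$. What is new for prime fields is that there is
no threshold and there are no exceptions. Our proof treats all $t\ge3$ at
once, and it uses no sum-product estimates and no computation.

We deduce the Main Theorem from a result on arbitrary finite abelian groups.
For subsets $X,Y$ of such a group we write
$X\pm Y:=\{x\pm y\colon x\in X,\ y\in Y\}$. We denote by $jX$ the sum of $j$
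copies of $X$, with $0X:=\{0\}$. A group of automorphisms is
\emph{fixed-point-free} if none of its non-identity elements fixes a non-zero
point.

\begin{theorem}\label{t:growth}
Let $G$ be a finite non-trivial abelian group and $\Gamma$ a fixed-point-free
group of automorphisms of $G$, of order $t\ge3$. Suppose that
$A\subseteq G\setminus\{0\}$ is a $\Gamma$-invariant generating set of $G$.
Write $B:=A\cup\{0\}$ and let $\gamma$ be the least integer with
$\gamma B=G$. Then
\begin{equation}\label{e:layers}
  |jB|-|(j-1)B|\ge t\min\{j,\,\gamma+1-j\};\qquad 1\le j\le\gamma.
\end{equation}
\end{theorem}

In Example \ref{x:square} equality holds in \eqref{e:layers} for every $j$.
The assumption $t\ge3$ is needed, as is seen by taking $A=\{\pm1\}$ in a
cyclic group of large odd order.

In Section \ref{s:reduction} we derive the Main Theorem from Theorem
\ref{t:growth}. Section \ref{s:aux} lists three standard facts. The core of
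the argument is in Section \ref{s:lemmas}, where we show that a set whose
boundary cannot be reduced by local changes is essentially one-dimensional.
In Section \ref{s:growth} we observe that such a set cannot be
$\Gamma$-invariant, and we deduce Theorem \ref{t:growth}.

\section{Proof of the Main Theorem: reduction to Theorem \ref{t:growth}}
\label{s:reduction}

The sum of $\min\{j,\gamma+1-j\}$ over $1\le j\le\gamma$ is
$\lfloor(\gamma+1)^2/4\rfloor$. Adding up the inequalities \eqref{e:layers}
we thus get $|G|-1\ge t\lfloor(\gamma+1)^2/4\rfloor$, whence
\begin{equation}\label{e:sum}
  (\gamma+1)^2\le\frac{4(|G|-1)}t+1.
\end{equation}

\begin{proof}[Proof of the Main Theorem, part (i)]
Let $A$ be the group of non-zero $k$th powers in $\F$ and let $t:=|A|$.
Multiplications by the elements of $A$ form a fixed-point-free group of
automorphisms of the additive group of $\F$, and they preserve $A$. Since
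$(|\F|-1)/t=\gcd(k,|\F|-1)\le k$, the assertion follows from \eqref{e:sum}.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (ii)]
Let $t:=(p-1)/\gcd(k,p-1)$. By the assumption $t\ge3$, and so $p\ge5$. Let
$p^\tau$ be the largest power of $p$ dividing $k$, and let
$R:=\Z/p^{\tau+1}\Z$. The unit group of $R$ is cyclic of order $p^\tau(p-1)$,
and its $k$th powers form a subgroup $A$ of order $t$. As $p\nmid t$, no
element $a\in A\setminus\{1\}$ is congruent to $1$ modulo $p$. Thus $a-1$ is
a unit, and $A$ acts on $R$ as a fixed-point-free group. Also, $A$ generates
$R$ additively since $1\in A$.

Apply Theorem \ref{t:growth} with $G=R$. Since $p^\tau(p-1)/t$ divides $k$,
we have $|R|/t\le kp/(p-1)\le5k/4$. Hence \eqref{e:sum} gives
$(\gamma+1)^2<5k+1$, that is, $\gamma+1\le\sqrt{5k}$.

Given an integer $N$, choose integers $x_1,\dots,x_\gamma$ such that
  $$ N-(x_1^k+\dots+x_\gamma^k)\equiv1\pmod{p^{\tau+1}}. $$
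The residues modulo $p^n$ which are congruent to $1$ modulo $p$ form a cyclic
group of order $p^{n-1}$. It follows that any integer congruent to $1$ modulo
$p^{\tau+1}$ is a $k$th power modulo $p^n$. Therefore $N$ is a sum of
$\gamma+1$ $k$th powers modulo $p^n$.
\end{proof}

\section{Auxiliary results}\label{s:aux}

From now on $G$ is a finite abelian group, $A\subseteq G\setminus\{0\}$ is a
generating set of $G$, and $B:=A\cup\{0\}$. The \emph{boundary} and the
\emph{interior} of a set $X\subseteq G$ are
  $$ \partial X:=(X+B)\setminus X
       \quad\text{and}\quad X^\circ:=\{x\in G\colon x+B\subseteq X\}. $$
Since $A$ generates $G$, the boundary of a non-empty proper subset of $G$ is
non-empty.

Our first tool is the submodularity argument underlying Hamidoune's
isoperimetric method \cite{H96}.

\begin{lemma}\label{l:atom}
Let $\cF$ be a non-empty family of subsets of $G$, closed under unions and
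intersections. Then among the sets $X\in\cF$ minimizing $|\partial X|$ there
is one which is contained in all the others.
\end{lemma}

\begin{proof}
We have $(X\cup Y)+B=(X+B)\cup(Y+B)$ and $(X\cap Y)+B\subseteq(X+B)\cap(Y+B)$.
As $|\partial X|=|X+B|-|X|$, this gives
  $$ |\partial(X\cup Y)|+|\partial(X\cap Y)|\le|\partial X|+|\partial Y|. $$
Thus the intersection of two minimizers is a minimizer, and hence so is the
intersection of all of them.
\end{proof}

Next comes the marriage theorem.

\begin{theorem}[Hall \cite{H35}]\label{t:hall}
Suppose that in a finite bipartite graph with vertex classes $V$ and $W$,
every set $U\subseteq V$ has at least $|U|$ neighbours. Then there is an
injection $V\to W$ sending each vertex to one of its neighbours.
\end{theorem}

Finally, we need simultaneous triangularization. A \emph{joint eigenvalue} of
linear operators $S_a$ $(a\in A)$ is a tuple $\xi=(\xi_a)_{a\in A}$ such that
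some non-zero vector $g$ satisfies $S_ag=\xi_ag$ for all $a\in A$.

\begin{lemma}\label{l:schur}
Let $S_a$ $(a\in A)$ be commuting operators on a complex inner product space
of finite dimension $\kappa$. Then there is an orthonormal basis
$g_1,\dots,g_\kappa$ in which all $S_a$ are upper triangular. For any such
basis, the joint eigenvalues are exactly the tuples
$(\langle S_ag_r,g_r\rangle)_{a\in A}$ with $1\le r\le\kappa$.
\end{lemma}

For the first assertion see \cite[Section 2.3]{HJ13}. The second follows from
the decomposition of the space into joint generalized eigenspaces, each of
which contains a common eigenvector.

\section{Further auxiliary results: locally minimal sets}\label{s:lemmas}

We call a non-empty proper subset $X\subset G$ \emph{locally minimal} if
  $$ |\partial Y|\ge|\partial X|
       \quad\text{whenever}\quad X^\circ\subseteq Y\subseteq X+B. $$
With such a set we associate three consecutive layers
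  $$ C_-:=X\setminus X^\circ,\qquad C_0:=\partial X,\qquad
     C_+:=\partial(X+B). $$
The following lemma shows that each layer is obtained from the previous one
by a piecewise translation. The double count in its second step is adapted
from Petridis' proof of Pl\"unnecke's inequality \cite{P11}.

\begin{lemma}\label{l:blocks}
Let $X$ be locally minimal. Then there are a partition
$C_-=K_1\cup\dots\cup K_l$ and elements $b_1,\dots,b_l\in A$ such that the
sets $K_r+b_r$ partition $C_0$, the sets $K_r+2b_r$ partition $C_+$, and
  $$ (K_r+A)\cap C_0=K_r+b_r,\qquad (K_r+b_r+A)\cap C_+=K_r+2b_r $$
for $1\le r\le l$.
\end{lemma}

\begin{proof}
The proof has four steps.

\step1 For $U\subseteq C_0$ let $U^+:=(U+A)\cap C_+$ and $U^-:=(U-A)\cap X$.
Notice that $U^-\subseteq C_-$. The sets $X\cup U$ and $X\setminus U^-$ both
lie between $X^\circ$ and $X+B$, and
  $$ \partial(X\cup U)\subseteq(C_0\setminus U)\cup U^+,\qquad
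     \partial(X\setminus U^-)\subseteq(C_0\setminus U)\cup U^-. $$
By local minimality, $|U^+|\ge|U|$ and $|U^-|\ge|U|$. Theorem \ref{t:hall}
now provides injections $v\mapsto v^-$ from $C_0$ to $C_-$, and
$v\mapsto v^+$ from $C_0$ to $C_+$, such that $v-v^-\in A$ and $v^+-v\in A$
for all $v\in C_0$.

\step2 Take any two injections with these properties, and consider the sets
\begin{align*}
  E_- &:= \{(u,a)\in C_-\times A\colon u+a\in C_0\}, \\
  E_+ &:= \{(v,a)\in C_0\times A\colon v+a\in C_+\}.
\end{align*}
If $(v,a)\in E_+$, then $v^-+a$ belongs to $X+B$. It does not belong to $X$,
for otherwise $v+a=(v^-+a)+(v-v^-)\in X+B$. Thus $(v,a)\mapsto(v^-,a)$ is an
injection $E_+\to E_-$.

Similarly, let $(u,a)\in E_-$ and write $v:=u+a$. Then $v^+-a=u+(v^+-v)$
belongs to $X+B$, and it does not belong to $X$ since $v^+\notin X+B$. Thus
$(u,a)\mapsto(v^+-a,a)$ is an injection $E_-\to E_+$.

Consequently, both maps are bijections. Every $u\in C_-$ occurs in a pair
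$(u,a)\in E_-$, and every element of $C_+$ has the form $v+a$ with
$(v,a)\in E_+$. It follows that $v\mapsto v^-$ and $v\mapsto v^+$ are
bijections, too.

Call a bijection $\alpha\colon C_-\to C_0$ or $\beta\colon C_0\to C_+$ a
\emph{matching} if it moves every point by an element of $A$. We have shown
that matchings of both kinds exist. Since the injections above were
arbitrary, we have also shown that any matchings $\alpha$ and $\beta$ satisfy
\begin{align}
  u+a\in C_0\ &\Longleftrightarrow\ \alpha(u)+a\in C_+
       &&(u\in C_-,\ a\in A), \label{e:out} \\
  v-a\in C_-\ &\Longleftrightarrow\ \beta(v)-a\in C_0
       &&(v\in C_0,\ a\in A). \label{e:in}
\end{align}

\step3 For $x\in C_-\cup C_0$ let $D(x)$ be the set of those $b\in A$ for
which some matching sends $x$ to $x+b$. This set is non-empty. We show that
\begin{equation}\label{e:D}
  D(u)=D(u+a)\quad\text{for all }(u,a)\in E_-.
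\end{equation}
Fix $a\in A$, and let $U:=C_-\cap(C_0-a)$ and $V:=C_0\cap(C_+-a)$. By
\eqref{e:out} and \eqref{e:in}, any matchings $\alpha$ and $\beta$ satisfy
$\alpha(U)=V$ and $\beta(U+a)=V+a$. Hence, if we redefine $\beta$ on $U+a$ by
$u+a\mapsto\alpha(u)+a$, we again get a matching. This gives
$D(u)\subseteq D(u+a)$ for $u\in U$. Redefining $\alpha$ on $U$ by
$u\mapsto\beta(u+a)-a$ gives the opposite inclusion.

\step4 Consider the bipartite graph on $C_-\cup C_0$ in which $u$ is joined
to $u+a$ for each $(u,a)\in E_-$. Let its connected components have vertex
classes $K_r\subseteq C_-$ and $K_r'\subseteq C_0$, where $1\le r\le l$. Then
$(K_r+A)\cap C_0=K_r'$, and the existence of a matching shows that
$|K_r|=|K_r'|$.

By \eqref{e:D}, the set $D(x)$ is the same for all vertices $x$ of the $r$th
component. Choose $b_r$ in this set. Then $K_r+b_r\subseteq K_r'$, and
therefore $K_r+b_r=K_r'$. The map which translates each $K_r$ by $b_r$ is
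thus a matching, and applying \eqref{e:out} to it we get
  $$ (K_r+b_r+A)\cap C_+=\big((K_r+A)\cap C_0\big)+b_r=K_r+2b_r. $$
These sets cover $C_+$ since $C_+\subseteq C_0+A$. Their sizes add up to
$|C_-|=|C_+|$, so they are disjoint.
\end{proof}

We call a set $X\subseteq G$ \emph{rooted} if $0\in X$ and every element of
$X$ can be reached from $0$ by successively adding elements of $A$ without
leaving $X$. For a rooted set $X$ consider the graph with vertex set $X+B$
which has, for all $x\in X$ and $a\in A$, an edge from $x$ to $x+a$ labelled
$a$. We allow walks to traverse edges in either direction, and then this
graph is connected.

Let $(e_a)_{a\in A}$ be the standard basis of $\Z^A$. The \emph{content} of a
walk is obtained by adding $e_a$ for each forward passage, and $-e_a$ for each
backward passage, along an edge labelled $a$. The contents of the closed
walks starting at $0$ form a subgroup $\Lambda\le\Z^A$, and we let
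  $$ Q(X):=\Z^A/\Lambda. $$
Informally, $Q(X)$ is the group generated by $A$ subject only to the
relations that can be seen from within $X$.

\begin{theorem}\label{t:line}
If $X$ is rooted and locally minimal, then $Q(X)\cong\Z\oplus T$, where $T$
is a finite group of order at most $|\partial X|$.
\end{theorem}

The proof constructs commuting operators out of three consecutive layers. The
same device is used for flat extensions in the truncated moment problem
\cite{CF96} and for normal forms modulo polynomial ideals \cite{M99}.

\begin{proof}
Write $\kappa:=|\partial X|$, and let $\Xi$ be the group of homomorphisms
$Q(X)\to\C^\times$. We identify $\xi\in\Xi$ with the tuple $(\xi_a)_{a\in A}$
of its values at the $e_a$. A tuple $\xi\in(\C^\times)^A$ belongs to $\Xi$ if
and only if there is a non-zero function $g\colon X+B\to\C$ such that
\begin{equation}\label{e:char}
  g(x+a)=\xi_a\,g(x)\qquad(x\in X,\ a\in A).
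\end{equation}
Indeed, by connectedness such a function vanishes nowhere, and following it
along closed walks we see that $\xi$ is trivial on $\Lambda$. Conversely, if
$\xi\in\Xi$, then we can let $g(y)$ be the value of $\xi$ at the content of
any walk from $0$ to $y$.

\step1 We choose complex numbers $c_a$ $(a\in A)$, and we put $c_x:=0$ for
$x\in G\setminus A$. By Lemma \ref{l:blocks}, the matrices
  $$ M_-:=(c_{v-u})_{u\in C_-,\,v\in C_0}
       \quad\text{and}\quad M_+:=(c_{w-v})_{v\in C_0,\,w\in C_+} $$
are block diagonal with square blocks. The $r$th block of either matrix
becomes a permutation matrix when $c_{b_r}=1$ and all other $c_a$ vanish.
Hence $\det M_-$ and $\det M_+$ are non-zero polynomials in the $c_a$.
Furthermore, distinct characters of $G$ differ on $A$, as $A$ generates $G$.
We can therefore fix the $c_a$ so that
\begin{itemize}
\item[(a)] the matrices $M_-$ and $M_+$ are invertible;
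\item[(b)] the numbers $\sum_{a\in A}c_a\chi(a)$, where $\chi$ runs over the
  characters of $G$, are pairwise distinct.
\end{itemize}
For $\xi\in\C^A$ we write $L(\xi):=\sum_{a\in A}c_a\xi_a$.

\step2 For $\lambda\in\C$ let $W_\lambda$ be the space of all functions
$g\colon X+B\to\C$ satisfying
\begin{equation}\label{e:eigen}
  \sum_{a\in A}c_a\,g(x+a)=\lambda g(x)
\end{equation}
for every $x\in X$. We show that these $|X|$ equations are linearly
independent.

A linear dependence among them is a function $h\colon G\to\C$, supported on
$X$, such that $\sum_ac_ah(y-a)=\lambda h(y)$ for all $y\in G$. The
convolution operator on the left-hand side has the characters of $G$ as an
eigenbasis, and by (b) its eigenvalues are simple. Thus $h$ is a multiple of
a character. Since $h$ vanishes outside of $X\ne G$, we get $h=0$.
Consequently,
\begin{equation}\label{e:dim}
  \dim W_\lambda=|X+B|-|X|=\kappa\quad\text{for every }\lambda\in\C.
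\end{equation}

\step3 Property (a) has two consequences. First, a function $g\in W_\lambda$
is determined by its restriction to $X$: if this restriction vanishes, then
the equations \eqref{e:eigen} with $x\in C_-$ say that $M_-$ annihilates the
restriction of $g$ to $C_0$.

Second, every $g\in W_\lambda$ has a unique extension $\tilde g$ to $X+2B$
which satisfies \eqref{e:eigen} for all $x\in X+B$. Indeed, the equations
with $x\in C_0$ form a linear system with matrix $M_+$ for the values of
$\tilde g$ on $C_+$. As $M_+$ does not depend on $\lambda$, the extension is
linear in $g$ and depends continuously on the pair $(\lambda,g)$.

For $a\in A$ and $g\in W_\lambda$ define
  $$ (S_ag)(x):=\tilde g(x+a)\qquad(x\in X+B). $$
If $x\in X$, then $\tilde g$ satisfies \eqref{e:eigen} at $x+a$, and so
$S_ag$ satisfies \eqref{e:eigen} at $x$. Thus $S_a$ is a linear operator on
$W_\lambda$. For $a,b\in A$ and $x\in X$ we have
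  $$ (S_aS_bg)(x)=(S_bg)(x+a)=\tilde g(x+a+b). $$
Hence $S_aS_bg$ and $S_bS_ag$ agree on $X$, and therefore coincide. The
operators $S_a$ commute.

If $g\in W_\lambda$ is a common eigenvector with joint eigenvalue $\xi$, then
\eqref{e:char} holds. Moreover, $L(\xi)=\lambda$ by \eqref{e:eigen}, as $g$
does not vanish identically on $X$. Conversely, if a non-zero function $g$
satisfies \eqref{e:char} and $L(\xi)=\lambda$, then $g\in W_\lambda$, and
$S_ag=\xi_ag$ because the two sides agree on $X$. It follows that the joint
eigenvalues on $W_\lambda$ with all coordinates non-zero are exactly those
$\xi\in\Xi$ for which $L(\xi)=\lambda$. In particular, by Lemma
\ref{l:schur},
\begin{equation}\label{e:fibre}
  \#\{\xi\in\Xi\colon L(\xi)=\lambda\}\le\kappa
       \quad\text{for every }\lambda\in\C.
\end{equation}

\step4 We show that $\Xi$ is infinite. Let $\mathbf 1:=(1,\dots,1)\in\Xi$ and
$\lambda_0:=L(\mathbf 1)$, and for $n\ge1$ let $\lambda_n:=\lambda_0+1/n$.
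Using the standard inner product on $\C^{X+B}$, choose in each
$W_{\lambda_n}$ an orthonormal basis as in Lemma \ref{l:schur}. Along a
subsequence these bases converge to an orthonormal system of $\kappa$ vectors
in $W_{\lambda_0}$. By \eqref{e:dim}, this system is a basis of
$W_{\lambda_0}$.

By the continuity noted in Step 3, the matrices of the operators $S_a$
converge along the same subsequence. In particular, the $S_a$ are upper
triangular in the limit basis. Since $\mathbf 1$ is a joint eigenvalue on
$W_{\lambda_0}$, Lemma \ref{l:schur} shows that it is a limit of joint
eigenvalues $\xi^{(n)}$ on the spaces $W_{\lambda_n}$. For large $n$ in the
subsequence all coordinates of $\xi^{(n)}$ are non-zero, so that
$\xi^{(n)}\in\Xi$. These elements are distinct, as $L(\xi^{(n)})=\lambda_n$.

\step5 By Step 4 the finitely generated group $Q(X)$ is infinite, and so it
can be written as $\Z\oplus T$ with $T$ finitely generated. Let $(n_a,y_a)$
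be the image of $e_a$. The elements of $\Xi$ correspond bijectively to the
pairs $(z,\psi)$, where $z\in\C^\times$ and $\psi\colon T\to\C^\times$ is a
homomorphism. The value of $L$ at the element corresponding to $(z,\psi)$ is
  $$ L_\psi(z):=\sum_{a\in A}c_a\psi(y_a)z^{n_a}. $$
By \eqref{e:fibre}, none of the Laurent polynomials $L_\psi$ is constant. A
non-constant Laurent polynomial $P$ takes the value $\lambda$ on $\C^\times$
unless $P-\lambda$ is a monomial, and this happens for at most one $\lambda$.
If there were $\kappa+1$ distinct homomorphisms $\psi$, then the
corresponding $L_\psi$ would have a common value, contrary to
\eqref{e:fibre}. Hence $T$ is finite and $|T|\le\kappa$.
\end{proof}

\section{Proof of the Main Theorem: the growth estimate}\label{s:growth}

\begin{proof}[Proof of Theorem \ref{t:growth}]
For an integer $i$ with $0\le i\le(\gamma-1)/2$, let $\cF_i$ be the family of
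all sets $X\subseteq G$ such that
  $$ iB\subseteq X\quad\text{and}\quad X+iB\subseteq(\gamma-1)B. $$
This family contains $iB$ and is closed under unions and intersections. Its
members are non-empty proper subsets of $G$, as $(\gamma-1)B\ne G$. Let
  $$ \kappa_i:=\min\{|\partial X|\colon X\in\cF_i\}. $$
We are going to show that
\begin{equation}\label{e:kappa}
  \kappa_i\ge t(i+1).
\end{equation}

\step1 By Lemma \ref{l:atom} there is a smallest set $X_i\in\cF_i$ with
$|\partial X_i|=\kappa_i$. The group $\Gamma$ preserves $B$, and hence it
preserves both the family $\cF_i$ and the sizes of boundaries. Since $X_i$ is
unique, it is $\Gamma$-invariant. Its boundary is then a non-empty
$\Gamma$-invariant subset of $G\setminus\{0\}$, where all orbits have size
$t$. Thus $\kappa_i$ is a positive multiple of $t$.

The set $X_i$ is also rooted. For, let $X'$ consist of the elements which can
be reached from $0$ by adding elements of $A$ without leaving $X_i$. Then
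$iB\subseteq X'\subseteq X_i$, so that $X'\in\cF_i$, and
$\partial X'\subseteq\partial X_i$. By the choice of $X_i$ we get $X'=X_i$.

\step2 Let $i\ge1$. Since $\cF_i\subseteq\cF_{i-1}$, we have
$\kappa_i\ge\kappa_{i-1}$. Assume that $\kappa_i=\kappa_{i-1}$, and write
$X:=X_i$. If $X^\circ\subseteq Y\subseteq X+B$, then
  $$ (i-1)B\subseteq X^\circ\subseteq Y \quad\text{and}\quad
     Y+(i-1)B\subseteq X+iB\subseteq(\gamma-1)B. $$
Hence $Y\in\cF_{i-1}$ and $|\partial Y|\ge\kappa_{i-1}=|\partial X|$. This
shows that $X$ is locally minimal. By Theorem \ref{t:line}, the torsion
subgroup $T$ of $Q:=Q(X)$ satisfies
\begin{equation}\label{e:T}
  Q/T\cong\Z\quad\text{and}\quad |T|\le|\partial X|<|G|.
\end{equation}

\step3 The homomorphism $\Z^A\to G$ sending $e_a$ to $a$ vanishes on the
contents of closed walks. It therefore induces a homomorphism
$\sigma\colon Q\to G$, which is onto since $A$ generates $G$.

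Every $f\in\Gamma$ fixes $0$ and preserves $X$ and $A$. Hence it maps the
graph associated with $X$ to itself, taking edges labelled $a$ to edges
labelled $f(a)$. It follows that the rule $f(e_a):=e_{f(a)}$ defines an
action of $\Gamma$ on $Q$ by automorphisms, and that
$\sigma(f(q))=f(\sigma(q))$ for all $q\in Q$. This action preserves $T$, and
so $\Gamma$ acts on $Q/T\cong\Z$.

The group $\Z$ has only two automorphisms, while $t\ge3$. Thus some
non-identity element $f\in\Gamma$ acts trivially on $Q/T$. Then $f(q)-q\in T$
for all $q\in Q$, and applying $\sigma$ we get
  $$ f(x)-x\in\sigma(T)\quad\text{for all }x\in G. $$
Since $f$ fixes no non-zero point, the map $x\mapsto f(x)-x$ is injective.
Therefore $|T|\ge|G|$, which contradicts \eqref{e:T}.

\step4 We conclude that $\kappa_0,\kappa_1,\dots$ is a strictly increasing
sequence of positive multiples of $t$, and this proves \eqref{e:kappa}. Given
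$1\le j\le\gamma$, let $i:=\min\{j-1,\gamma-j\}$. Then $2i\le\gamma-1$ and
$(j-1)B\in\cF_i$, whence
  $$ |jB|-|(j-1)B|=|\partial((j-1)B)|\ge\kappa_i
       \ge t\min\{j,\,\gamma+1-j\}. $$
Theorem \ref{t:growth} is established, and with it the Main Theorem.
\end{proof}

\end{document}
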